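\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\setlist[enumerate,1]{label=\textup{\roman*)},leftmargin=8mm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Qbar}{\overline{\mathbf Q}}
\newcommand{\Gm}{\mathbf G_{\mathrm m}}
\newcommand{\DM}{\mathrm{DM}}
\newcommand{\DTM}{\mathrm{DTM}}
\newcommand{\MTM}{\mathrm{MTM}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Hk}{\mathrm{Hk}}
\newcommand{\IC}{\mathrm{IC}}
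\newcommand{\Sat}{\mathrm{Sat}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\HH}{\mathrm H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\uw}{{\underline w}}
\newcommand{\xtw}{\mathbin{\widetilde\times}}

\begin{document}

\title[Motivic Satake by descent of coefficients]{The Witt vector motivic Satake equivalence\\ by descent of coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Richarz--Scholbach which identifies equivariant mixed Tate motives on the Witt vector affine Grassmannian with representations of the extended dual group. On Iwahori-stratified Tate motives over a finite field, the $\ell$-adic realization is fully faithful up to Tate twists and extension of scalars. We use this to descend the intersection complexes, the fibre functor and the tensor constraints from Zhu's $\ell$-adic Satake category to motives. The argument works with $\Q$-coefficients.
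\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Let $K/\Q_p$ be a finite extension with residue field $k=\mathbf F_q$. Let $G$ be a split reductive group over $\mathcal O_K$, with a split maximal torus and a Borel subgroup $T\subset B$. The Satake isomorphism describes the spherical Hecke algebra of $G(K)$ by representations of the dual group $\widehat G$. Zhu \cite{Zhu17} lifted it to an equivalence of tensor categories
\begin{equation}\label{eq:zhu}
\Sat_\ell:=\mathrm{Perv}_{L^+G}(\Gr_{\bar k},\Qbar_\ell)\;\simeq\;\Rep^{\mathrm{fd}}_{\Qbar_\ell}(\widehat G),\qquad \ell\ne p,
\end{equation}
where $\Gr=LG/L^+G$ is the Witt vector affine Grassmannian.

The group $\widehat G$ does not depend on $\ell$, and Richarz--Scholbach \cite{RS21b} found a form of the left hand side which does not either. They replace perverse sheaves by mixed Tate motives on $\Hk:=L^+G\backslash LG/L^+G$. Tate twists then enlarge $\widehat G$ to Deligne's group $\widehat G_1=\widehat G\rtimes\Gm$. Their proof follows the equal characteristic case \cite{RS20,RS21a}. It builds each structure of the Satake category anew for motives, and finally identifies the Tannakian group by means of \eqref{eq:zhu}.

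There are several related results. Zhu \cite[\S2.2]{Zhu18} gives a version for numerical motives. Van den Hove \cite{vdH24} treats integral coefficients and ramified groups, using galleries, constant term functors and nearby cycles. Scholze \cite{Sch25} proves a motivic equivalence on the Fargues--Fontaine curve. Bartling--\c{C}ilo\u{g}lu \cite{BC26} compare the motivic Hecke categories in equal and mixed characteristic.

The purpose of this paper is to show that the theorem of \cite{RS21b} follows from \eqref{eq:zhu} by one computation of $\Hom$-groups and linear algebra.

\subsection{Results}
The notation is recalled in \S\ref{sec:rec} and at the start of \S\ref{sec:satake}.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item The stratification of $\Gr$ by $L^+G$-orbits is Whitney--Tate. The forgetful functor $\MTM(\Hk)\to\MTM(\Gr)$ is an equivalence of semisimple abelian categories. Their simple objects are the intersection motives $\IC_\mu(n)$, for $\mu\in X_*(T)^+$ and $n\in\Z$.
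\item Convolution preserves $\MTM(\Hk)$. The compact objects of $\MTM(\Hk)$ form a neutral Tannakian category over $\Q$, with motivic cohomology $\omega$ as fibre functor. Its constraints are the only ones for which the $\ell$-adic realizations are symmetric monoidal.
\item There is an equivalence of tensor categories
\[
\MTM(\Hk)\simeq\Rep_\Q(\widehat G_1),\qquad \IC_\mu(n)\mapsto V_\mu(n),
\]
which carries $\omega$ to the forgetful functor. The same holds with $\Qbar$-coefficients.
\item For every $\ell\ne p$, this equivalence and \eqref{eq:zhu} identify the realization on compact objects, as a tensor functor, with restriction to $\widehat G$ followed by extension of scalars. The geometric Frobenius acts on $\omega$ through $(2\rho(q),q^{-1})\in\widehat G_1(\Q)$.
\end{enumerate}
\end{theorem}

With $\Qbar$-coefficients in iii), this is the main theorem of \cite{RS21b}. The statement over $\Q$ was left open there and is contained in \cite{vdH24}.

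The computation in question is Proposition \ref{prop:comparison}. For motives $M,N$ whose underlying non-equivariant motives are built from Iwahori cells, the realization $r$ gives an isomorphism
\begin{equation}\label{eq:comparison}
\bigoplus_{n\in\Z}\Hom(M(n),N)\otimes_\Q\Qbar_\ell\;\xrightarrow{\ \sim\ }\;\Hom(rM,rN).
\end{equation}
We use it in two ways.

First, it allows us to remove perverse composition factors from $rM$, one at a time, by taking cones of maps of motives. This single induction constructs the intersection motives together with their equivariance. It also yields the Whitney--Tate property, and it describes the heart of the $t$-structure. Thus we need neither the gluing of motivic $t$-structures nor the criteria for equivariant motives to be Tate from \cite[\S3]{RS20}.

Second, \eqref{eq:comparison} shows that a morphism in $\Sat_\ell$ is motivic as soon as its effect on cohomology is rational and respects Tate twists. The commutativity constraint acts on cohomology by exchanging two tensor factors, so it is motivic. This replaces the construction by an anti-involution and a sign correction in \cite[\S5.2]{RS21b}.

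As in \cite{RS21b}, we take as given the six functors for motives, Quillen's computation of the $K$-theory of $k$, and Zhu's theorem \eqref{eq:zhu}, which is part of the statement. From \cite{RS20,RS21a} we use only definitions and the general formalism of equivariant motives. Every assertion about Tate motives that we need is proved below.

Several ideas come from elsewhere. That realization is a degrading functor on affinely stratified varieties is due to Soergel--Wendt \cite{SW18}; see \cite{SVW18} for equivariant Tate motives and their realization. The induction in Lemma \ref{lem:cells} is the usual one with Demazure varieties, as in \cite{SW18,RS20,RS21a}. The realization is used to check perversity in \cite{RS21a,RS21b}, and to check commutativity of a bialgebra in \cite{vdH24}. The closest precedent for viewing the motivic Satake category as a rational form of $\Sat_\ell$ is Zhu's treatment by algebraic cycles \cite{Zhu18}. What we add is the lifting argument of Proposition \ref{prop:lift} and the resulting proof by descent.

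\section{Recollections}\label{sec:rec}

\subsection{Motives on perfect schemes}
By a scheme we mean the perfection of a separated $k$-scheme of finite type, which is called a model. In particular $\mathbf A^n$ and $\mathbf P^1$ denote perfections. A map is smooth or proper if it has such a model.

We write $\DM(X)$ for the $\infty$-category of motives with $\Q$-coefficients on a model of $X$. Models of schemes and of maps exist and are unique up to universal homeomorphisms \cite[Appendix~A]{Zhu17}. These induce equivalences on $\DM$ \cite[Proposition~2.1.9]{CD19}, \cite{EK20}. Hence the six functors of \cite{Ayo07,CD19} are available, with localization, base change, homotopy invariance, purity for smooth maps, and Verdier duality $\mathrm D$ on compact objects. For an ind-scheme, $\DM$ is the colimit along the closed pushforwards, and these preserve compact objects.

By Quillen \cite{Qui72}, the higher $K$-groups of $k$ are torsion, so that
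\begin{equation}\label{eq:quillen}
\Hom_{\DM(k)}(1,1(n)[i])=\begin{cases}\Q&\text{if } n=i=0,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
Therefore every object of the thick subcategory of $\DM(k)$ generated by the $1(n)$ is a finite direct sum of objects $1(n)[i]$.

Fix $\ell\neq p$ and put $\Lambda=\Qbar_\ell$. We write $r\colon\DM(X)^{\mathrm c}\to \mathrm D^{\mathrm b}_{\mathrm c}(X_{\bar k},\Lambda)$ for the $\ell$-adic realization followed by base change to $\bar k$. It commutes with the six functors \cite{Ayo14}, \cite[\S7.2]{CD16}. We choose a generator of $\Z_\ell(1)$ and use it to identify $r(M(n))$ with $rM$. This defines the map \eqref{eq:comparison}.

\subsection{Loop groups and flag varieties}\label{sec:flags}
We refer to \cite[\S\S1.1, 1.4]{Zhu17}, \cite[\S9]{BS17} and \cite[\S3]{vdH24} for the following facts. The $L^+G$-orbits $j_\mu\colon\Gr_\mu\to\Gr$ are indexed by the dominant cocharacters $\mu\in X_*(T)^+$. They are smooth of dimension $d_\mu=\langle2\rho,\mu\rangle$, where $2\rho$ is the sum of the positive roots. The closure $\Gr_{\le\mu}$ is proper and is the union of the $\Gr_\lambda$ with $\lambda\le\mu$.

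Let $\cB\subset L^+G$ be the Iwahori subgroup, $\Fl=LG/\cB$, and $W$ the Iwahori--Weyl group with its length function $l$. The $\cB$-orbits on $\Fl$ are the cells $\Fl_w\cong\mathbf A^{l(w)}$, $w\in W$. For a sequence $\uw=(w_1,\dots,w_c)$ in $W$ there is the multiplication map
\[
m\colon\Fl_\uw:=\cB w_1\cB\times^\cB\dots\times^\cB\cB w_c\cB/\cB\longrightarrow\Fl .
\]
The Bruhat decomposition has the following properties.
\begin{enumerate}[label=(\alph*)]
\item If $l(vw)=l(v)+l(w)$, then $m\colon\Fl_{(v,w)}\to\Fl_{vw}$ is an isomorphism. Elements of length zero normalize $\cB$.
\item For a simple reflection $s$ with parahoric subgroup $\cP_s$, the projection $\pi_s\colon\Fl\to LG/\cP_s$ is a $\mathbf P^1$-bundle with fibre $\cP_s/\cB=\Fl_s\sqcup\Fl_e$. It is smooth and proper.
\item Under $\pi_s$, and under the proper projection $\pi\colon\Fl\to\Gr$, the cell $\Fl_w$ is a trivial affine space bundle over a $\cB$-orbit. It maps isomorphically onto this orbit if $w$ has minimal length in its coset.
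\end{enumerate}

\subsection{Equivariant motives}
Let $X\subset\Gr$ be a finite union of Schubert varieties. Then $L^+G$ acts on $X$ through a jet group $H$, which is a tower of affine space bundles over $G_k$. The category $\DM(H\backslash X)$ is the limit of the $\DM(H^a\times X)$ over the bar construction. It does not depend on $H$, and $\DM(\Hk)$ is the colimit of these categories over $X$ \cite[\S\S2.2--2.3]{RS20}. Since the face maps are smooth, $*$-pullback and $!$-pullback give equivalent limits; we use the former.

The forgetful functor $u\colon\DM(\Hk)\to\DM(\Gr)$ is conservative and preserves colimits. The six functors for equivariant maps, and the realization, are computed termwise and so commute with $u$.

Let $[H^a]\in\DM(k)$ be the homological motive of $H^a$. For $M$ supported on $X$ and any $N\in\DM(\Hk)$, the bar construction gives a spectral sequence
\begin{equation}\label{eq:ss}
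E_1^{a,b}=\Hom_{H^a\times X}(\pr^*uM,\pr^*i^!uN[b])=\Hom_{\Gr}(uM\otimes[H^a],uN[b])\;\Longrightarrow\;\Hom_\Hk(M,N[a+b]),
\end{equation}
where $i\colon X\to\Gr$ is the inclusion. It converges if $E_1^{a,b}=0$ for $b\ll0$, uniformly in $a$.

By homotopy invariance, purity and the Bruhat decomposition of $G_k$, the motive $[H^a]$ is a finite sum of objects $1(n)[c]$. The unit section splits off a summand $1$, and $r[H^a]$ is the homology of a connected variety. Hence
\begin{equation}\label{eq:group}
[H^a]\;\cong\;1\oplus\big(\text{a finite sum of objects }1(n)[c]\text{ with }c>0\big).
\end{equation}

The stack $L^+G\backslash LG\times^{L^+G}LG/L^+G$ has two projections and a multiplication map to $\Hk$, and the latter is ind-proper. The convolution product \cite[\S3.1]{RS21a} is
\[
M\star N=m_!(\pr_1^*M\otimes\pr_2^*N).
\]
For objects with bounded support this involves only finite-dimensional quotients of $L^+G$. Convolution commutes with colimits, twists and realization. If $M$ and $N$ have bounded support, then $\pr_1^*$, $\pr_2^*$ and $\otimes$ define a \emph{cup product}, which sends equivariant cohomology classes of $M$ and $N$ to an equivariant cohomology class of $M\star N$. The cup product also commutes with realization.

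\begin{definition}
Put $\Delta_\mu=j_{\mu!}1[d_\mu]\in\DM(\Hk)$. Let $\DTM(\Gr)\subset\DM(\Gr)$ be the stable subcategory generated under colimits by the compact objects $u\Delta_\mu(n)$. Give it the $t$-structure whose connective part is generated by these objects under colimits and extensions \cite[Proposition~1.4.4.11]{Lur17}. Its heart is $\MTM(\Gr)$, and $\MTM(\Hk):=u^{-1}\MTM(\Gr)$.

The stratification is \emph{Whitney--Tate} if each $j_\lambda^*j_{\mu*}1$ lies in the subcategory generated by the $1(n)$ under shifts and colimits.
\end{definition}

By adjunction, $N$ is coconnective if and only if $\Hom(1(n)[d_\mu+c],j_\mu^!N)=0$ for all $\mu$, $n$ and $c>0$. So this is the $t$-structure glued from the strata in \cite{RS20,RS21b}.

\subsection{The $\ell$-adic Satake equivalence}
Let $\IC_{\mu,\ell}\in\Sat_\ell$ be the intersection complex of $\Gr_{\le\mu,\bar k}$. Let $V_\mu$ be the irreducible representation of $\widehat G$ of highest weight $\mu$. We use \eqref{eq:zhu} in the following form.

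\begin{theorem}[Zhu]\label{thm:zhu}
\leavevmode
\begin{enumerate}
\item The category $\Sat_\ell$ is semisimple with simple objects $\IC_{\mu,\ell}$. The groups $\Hom(\IC_{\lambda,\ell},\IC_{\mu,\ell}[1])$ vanish in both the equivariant and the ordinary derived category.
\item Convolution preserves $\Sat_\ell$.
\item For $A,A'\in\Sat_\ell$, the map $\HH^*_{L^+G}(A)\to\HH^*(A)$ is surjective, and the cup product descends to an isomorphism $\HH^*(A)\otimes\HH^*(A')\cong\HH^*(A\star A')$. This makes $\HH^*$ a monoidal functor.
\item There is a commutativity constraint on $\Sat_\ell$ for which $\HH^*$ is a fibre functor to vector spaces. The group $\Aut^\otimes(\HH^*)$ is $\widehat G_\Lambda$, and $\HH^*(\IC_{\mu,\ell})=V_\mu$.
\end{enumerate}
\end{theorem}

Part i) is \cite[Lemma~2.1]{Zhu17} and its proof: the stalks of $\IC_{\mu,\ell}$ lie in degrees congruent to $d_\mu$ modulo $2$, which gives the vanishing as in \cite[Proposition~4.4]{BR18}. Parts ii)--iv) are \cite[Proposition~2.2]{Zhu17}, \cite[\S2.3]{Zhu17} and \cite[Proposition~2.21 and \S2.5]{Zhu17}.

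\section{Tate motives and their realization}

\subsection{Iwahori cells}
For $Y=\Fl$ or $Y=\Gr$, let $\cE(Y)\subset\DM(Y)$ be the thick subcategory generated by the motives $\iota_!1(n)$, where $\iota$ runs through the inclusions of the $\cB$-orbits. Put
\[
\cE=\cE(\Gr),\qquad \cD=\{M\in\DM(\Hk)\mid uM\in\cE\}.
\]
Objects of $\cE$ are compact, and objects of $\cD$ have bounded support. By localization, $\cD$ contains $\Delta_\mu$ and the constant motive $1_X$ of any finite union $X$ of Schubert varieties. The next lemma is the only geometric argument in the paper.

\begin{lemma}\label{lem:cells}
The category $\cE$ is stable under Verdier duality, and $\Delta_\lambda\star\Delta_\mu\in\cD$ for all $\lambda,\mu$.
\end{lemma}

\begin{proof}
For a sequence $\uw$ put $\delta_\uw=m_!1_{\Fl_\uw}$, so that the $\delta_w(n)$, $w\in W$, generate $\cE(\Fl)$. By (c), the functor $\pi_!$ maps $\cE(\Fl)$ into $\cE$, and its image generates $\cE$.

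Put $\theta_s=\pi_s^*\pi_{s!}$. By (b) and (c), $\theta_s\delta_w$ is a twist and shift of the constant motive on $\Fl_w\sqcup\Fl_{ws}$, extended by zero. Hence $\theta_s$ preserves $\cE(\Fl)$. The fibre product $\Fl_\uw\times_{LG/\cP_s}\Fl$ is the union of the open subscheme $\Fl_{(\uw,s)}$ and its closed complement $\Fl_\uw$. Base change and localization therefore give a fibre sequence
\begin{equation}\label{eq:theta}
\delta_{(\uw,s)}\longrightarrow\theta_s\delta_\uw\longrightarrow\delta_\uw .
\end{equation}

We show $\mathrm D\delta_w\in\cE(\Fl)$ by induction on $l(w)$. If $l(w)=0$, then $\Fl_w$ is a point. Otherwise $w=vs$ with $l(v)<l(w)$, and $\delta_w=\delta_{(v,s)}$. We dualize \eqref{eq:theta} and use $\mathrm D\theta_s\cong\theta_s\mathrm D(1)[2]$, which holds by (b). Since $\pi$ is proper, it follows that $\cE$ is stable under duality.

Next, every $\delta_\uw$ lies in $\cE(\Fl)$. By (a) we may assume that each entry of $\uw$ is a simple reflection or has length zero. Appending a simple reflection preserves membership in $\cE(\Fl)$ by \eqref{eq:theta}. Appending an element of length zero amounts to a right translation of $\Fl$, which permutes the cells.

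Finally, $u(\Delta_\lambda\star\Delta_\mu)$ is a shift of $m_!1$ for $m\colon\Gr_\lambda\xtw\Gr_\mu\to\Gr$. Stratify $\Gr_\lambda$ by its $\cB$-orbits $\pi(\Fl_v)\cong\Fl_v$, with $v$ minimal in its coset. Over such an orbit, the torsor $LG\to\Gr$ is induced from the $\cB$-torsor $\cB v\cB\to\Fl_v$. So the twisted product restricts to $\cB v\cB\times^\cB\Gr_\mu$. Stratifying $\Gr_\mu$ in the same way cuts this into pieces $\Fl_{(v,w)}$. Thus $m_!1$ is an iterated extension of motives $\pi_!\delta_{(v,w)}\in\cE$.
\end{proof}

\subsection{The comparison isomorphism}

\begin{proposition}\label{prop:comparison}
The map \eqref{eq:comparison} is bijective if $M,N\in\cE$. It is also bijective if $M,N\in\cD$, the right hand side being taken in the equivariant derived category.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:cells}, $\cE$ is also generated by the motives $\iota_*1(n)$. Both sides of \eqref{eq:comparison} are cohomological in $M$ and in $N$. So in the first case we may take $M=\iota_!1$ and $N=\iota'_*1[c]$ for two $\cB$-orbits $\iota,\iota'$. Then
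\[
\Hom(M(n),N)=\Hom(\iota'^*\iota_!1(n),1[c]),
\]
and likewise after realization. If the orbits differ, both sides vanish. If they agree, homotopy invariance reduces us to $\operatorname{Spec}k$, where the claim is \eqref{eq:quillen}.

In the second case, realization maps the spectral sequences \eqref{eq:ss} for the pairs $(M(n),N)$ to the corresponding one for $(rM,rN)$. By \eqref{eq:group} and the first case, the $E_1$-pages become isomorphic after summing over $n$ and tensoring with $\Lambda$. As $rM$ and $rN$ are bounded, \eqref{eq:group} also shows that all these pages vanish for $b\ll0$, uniformly in $a$ and $n$. Hence the abutments become isomorphic as well.
\end{proof}

In particular $r$ is faithful on $\cD$. Applying this to the identity of $M$, we see that $rM=0$ implies $M=0$.

\subsection{Intersection motives}

\begin{proposition}\label{prop:lift}
There are objects $\IC_\mu\in\cD$ with $r\IC_\mu\cong\IC_{\mu,\ell}$ and the following properties.
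\begin{enumerate}
\item There is a map $\Delta_\mu\to\IC_\mu$ whose fibre is an iterated extension of objects $\IC_\lambda(n)[c]$ with $\lambda<\mu$ and $c\ge0$.
\item Every $M\in\cD$ is an iterated extension of objects $\IC_\lambda(n)[c]$. If $rM$ is perverse, only $c=0$ is needed.
\end{enumerate}
\end{proposition}

\begin{proof}
We first explain how to remove one composition factor. Let $M\in\cD$, and let ${}^{\mathrm p}\HH^a(rM)\in\Sat_\ell$ be the lowest nonzero perverse cohomology sheaf of $rM$. Suppose that $\IC_{\lambda,\ell}$ occurs in it and that $\IC_\lambda$ has already been constructed. Since $\Sat_\ell$ is semisimple,
\[
\Hom(\IC_{\lambda,\ell}[-a],rM)=\Hom(\IC_{\lambda,\ell},{}^{\mathrm p}\HH^a(rM))\ne0 .
\]
By Proposition \ref{prop:comparison}, there are $n\in\Z$ and $f\colon\IC_\lambda(n)[-a]\to M$ with $rf\ne0$. Then ${}^{\mathrm p}\HH^a(rf)$ is a nonzero map out of a simple object, so it is injective. The cone of $f$ lies in $\cD$. Its realization has the same perverse cohomology as $rM$, except that one copy of $\IC_{\lambda,\ell}$ in degree $a$ has been removed.

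We now construct $\IC_\mu$ by induction on $\mu$. The complex $r\Delta_\mu=j_{\mu!}\Lambda[d_\mu]$ lies in perverse degrees $\le0$. Its composition factors are one copy of $\IC_{\mu,\ell}$ in degree $0$, and finitely many $\IC_{\lambda,\ell}$ with $\lambda<\mu$. Remove the latter, beginning in the lowest degree, and call the result $\IC_\mu$. This proves i).

For ii), remove all composition factors of $rM$. The remaining motive has zero realization, so it is zero.
\end{proof}

Let $\cI$ be the family of the objects $\IC_\mu(n)$. Let $\cS\subset\cD$ be the full subcategory of their finite direct sums. For $P,P'\in\cI$, Proposition \ref{prop:comparison} and Theorem \ref{thm:zhu} i) give
\begin{equation}\label{eq:schur}
\Hom(P,P'[c])=\Hom(uP,uP'[c])=\begin{cases}\Q&\text{if $P=P'$ and $c=0$,}\\0&\text{in all other cases with $c\le1$.}\end{cases}
\end{equation}
Indeed, the identity of $\IC_\mu$ already accounts for the one-dimensional space $\operatorname{End}(\IC_{\mu,\ell})$, so no other twist contributes to it. In particular, $\cS$ is a semisimple abelian category.

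\begin{corollary}\label{cor:tate}
The stratification of $\Gr$ by $L^+G$-orbits is Whitney--Tate, and convolution preserves $\cS$.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:lift}, every object of $\cD$ is an iterated extension of objects $\Delta_\lambda(n)[c]$. Its $*$-restrictions to the orbits are therefore Tate. This applies to $j_{\mu*}1$, which lies in $\cD$ because its underlying motive is dual to $u\Delta_\mu$ up to twist and shift.

The same description of $\cD$, together with Lemma \ref{lem:cells}, shows $\cD\star\cD\subset\cD$. For $A,A'\in\cS$, the complex $r(A\star A')$ is perverse by Theorem \ref{thm:zhu} ii). So $A\star A'$ is an iterated extension of objects of $\cI$, and these extensions split by \eqref{eq:schur}.
\end{proof}

\section{The motivic Satake equivalence}\label{sec:satake}

Let $\widehat T\subset\widehat B\subset\widehat G$ be the dual group over $\Q$ with its Borel pair. View $\rho$ as a cocharacter of the adjoint torus of $\widehat G$. The extended dual group is
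\[
\widehat G_1=\widehat G\rtimes\Gm,\qquad x^{-1}gx=\rho(x)^{-1}g\rho(x)\quad(x\in\Gm,\ g\in\widehat G).
\]
We write $V_\mu(n)$ for its irreducible representation of highest weight $(\mu,n)\in X^*(\widehat T\times\Gm)$.

\subsection{Semisimplicity}

\begin{proposition}\label{prop:heart}
The objects of $\MTM(\Hk)$ are the direct sums of objects of $\cI$. The functor $u\colon\MTM(\Hk)\to\MTM(\Gr)$ is an equivalence.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:lift} i), the objects $uP$, $P\in\cI$, generate the same connective part as the $u\Delta_\mu(n)$. So $N\in\DTM(\Gr)$ is coconnective if and only if $\Hom(uP,N[c])=0$ for all $P\in\cI$ and $c<0$. By \eqref{eq:schur} and compactness, all direct sums of objects $uP$ lie in the heart.

Conversely, let $N\in\MTM(\Gr)$, and let $C$ be the cone of the evaluation map
\[
\bigoplus_{P\in\cI}\Hom(uP,N)\otimes uP\longrightarrow N .
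\]
Then $C$ lies in degrees $\le0$. By \eqref{eq:schur} and the long exact sequence, $\Hom(uP,C[c])=0$ for all $P$ and all $c\le0$. So $C$ lies in degrees $\ge1$, and hence $C=0$.

Now let $N\in\MTM(\Hk)$, and consider \eqref{eq:ss} for $M=P\in\cI$. By \eqref{eq:group}, we have $E_1^{a,b}=0$ for $b<0$, and pullback along the projection is a bijection $E_1^{0,0}\to E_1^{1,0}$. Restriction to the unit section is left inverse both to this map and to pullback along the action. So the two pullbacks agree, and
\[
\Hom(P,N)=E_1^{0,0}=\Hom(uP,uN).
\]
An isomorphism $\bigoplus uP_i\cong uN$ therefore lifts to a map $\bigoplus P_i\to N$, which is an isomorphism as $u$ is conservative. The displayed equality now also gives full faithfulness.
\end{proof}

Thus $\MTM(\Hk)=\operatorname{Ind}(\cS)$, and $\cS$ is its subcategory of compact objects. The motive $\IC_\mu$ is the unique simple object which is supported on $\Gr_{\le\mu}$ and restricts to $1[d_\mu]$ on $\Gr_\mu$. So it is the intermediate extension of $1[d_\mu]$, and it does not depend on the prime $\ell$ used to construct it. Together with Corollary \ref{cor:tate}, this proves Theorem \ref{thm:main} i).

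\subsection{The tensor structure}
For $A\in\cS$ supported on a finite union $X$ of Schubert varieties, put
\[
\omega^{i,n}(A)=\Hom_\Gr(1_X(n),uA[i]),\qquad\Omega^{i,n}(A)=\Hom_\Hk(1_X(n),A[i]).
\]
These groups do not depend on $X$. Let $\omega(A)$ and $\Omega(A)$ be their direct sums over $i$ and $n$. The space $\omega^{i,n}(A)$ is the multiplicity space of $1(n)[-i]$ in the pushforward of $uA$ to $\operatorname{Spec}k$, so $\omega$ is the fibre functor of \cite{RS21b}. By Proposition \ref{prop:comparison},
\begin{equation}\label{eq:coh}
\omega(A)\otimes\Lambda=\HH^*(rA),\qquad\Omega(A)\otimes\Lambda=\HH^*_{L^+G}(rA).
\end{equation}
Hence $\omega$ is faithful and takes finite-dimensional values. It is exact because $\cS$ is semisimple.

\begin{lemma}\label{lem:rational}
Let $A,A'\in\cS$, and let $\varphi\colon\omega(A)\to\omega(A')$ be a $\Q$-linear map preserving the grading by $n$. Suppose that $\varphi\otimes\Lambda=\HH^*(f)$ for some $f\colon rA\to rA'$. Then $f=r(g)$ for a unique $g\colon A\to A'$, and $\omega(g)=\varphi$.
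\end{lemma}

\begin{proof}
Composition defines a map of graded $\Q$-vector spaces
\[
\bigoplus_n\Hom(A(n),A')\longrightarrow\Hom_\Q(\omega(A),\omega(A')).
\]
After tensoring with $\Lambda$, it becomes the injection $f\mapsto\HH^*(f)$. The class of $\varphi$ in the cokernel vanishes over $\Lambda$, so it vanishes over $\Q$. Since $\varphi$ has degree $0$, its preimage lies in $\Hom(A,A')$.
\end{proof}

\begin{proposition}\label{prop:tensor}
The cup product induces bigraded isomorphisms $\omega(A)\otimes\omega(A')\cong\omega(A\star A')$. There are unique constraints on $(\cS,\star)$ for which these make $\omega$ symmetric monoidal. With these constraints, $r\colon\cS\to\Sat_\ell$ is symmetric monoidal for every $\ell\ne p$, and $(\cS,\omega)$ is a neutral Tannakian category.
\end{proposition}

\begin{proof}
We claim that $\Omega(A)\to\omega(A)$ is surjective, and that
\[
\Omega(A)\otimes\Omega(A')\xrightarrow{\ \cup\ }\Omega(A\star A')\longrightarrow\omega(A\star A')
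\]
factors through an isomorphism from $\omega(A)\otimes\omega(A')$. Both claims can be checked after tensoring with $\Lambda$. By \eqref{eq:coh} they then become Theorem \ref{thm:zhu} iii). The resulting isomorphism is natural and bigraded, and its definition does not involve $\ell$.

The associativity and commutativity isomorphisms of vector spaces now give bigraded maps
\[
\omega((A\star A')\star A'')\to\omega(A\star(A'\star A'')),\qquad\omega(A\star A')\to\omega(A'\star A).
\]
Over $\Lambda$ they are induced by the constraints of $\Sat_\ell$, by Theorem \ref{thm:zhu} iii) and iv). By Lemma \ref{lem:rational}, they and their inverses come from unique morphisms in $\cS$. These morphisms are determined by $\omega$, so they are the same for all $\ell$. Naturality and the pentagon and hexagon axioms can be checked after applying the faithful functor $\omega$. The unit object is $\IC_0$.

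By \cite[Proposition~1.20]{DM82}, rigidity follows once every $A$ with $\dim\omega(A)=1$ is invertible. Such an object is $\IC_\mu(n)$ with $\dim V_\mu=1$. Then $\mu$ is central and $\Gr_\mu$ is a point, so $\IC_{-\mu}(-n)$ is an inverse.
\end{proof}

As $r$ is faithful, no other constraints are compatible with the realization. In particular, the associativity constraint is the usual one obtained by base change. Since $\star$ commutes with direct sums, the tensor structure extends uniquely to $\MTM(\Hk)=\operatorname{Ind}(\cS)$. This proves Theorem \ref{thm:main} ii).

\subsection{The Tannakian group}
Put $\widetilde G_1=\Aut^\otimes(\omega)$, an affine group scheme over $\Q$. The two gradings of $\omega$ define commuting cocharacters $h,t$ of $\widetilde G_1$, where $h(x)$ acts on $\omega^{i,n}$ by $x^i$ and $t(x)$ acts by $x^n$. Let $d\colon\widetilde G_1\to\Gm$ be the character of $\IC_0(1)$, and let $\widetilde G$ be its kernel. Then $h$ factors through $\widetilde G$, and $\sigma:=ht$ is a section of $d$. Thus $\widetilde G_1=\widetilde G\rtimes\sigma(\Gm)$.

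\begin{theorem}\label{thm:group}
There is an isomorphism $\widetilde G_1\cong\widehat G_1$ over $\Q$ which identifies $\widetilde G$ with $\widehat G$, $h$ with $2\rho$, $\sigma$ with the inclusion of $\Gm$, and $\omega(\IC_\mu(n))$ with $V_\mu(n)$.
\end{theorem}

\begin{proof}
\emph{The group $\widetilde G$ over $\Lambda$.} Let $R$ be a $\Lambda$-algebra. We have $A(n)=A\star\IC_0(n)$. So an element of $\widetilde G(R)$ is a tensor automorphism of $\omega\otimes R$ which commutes with the identifications $\omega(A(n))=\omega(A)$. By Proposition \ref{prop:comparison}, this means that it is natural for all morphisms $rA\to rA'$. Since $r\colon\cS\to\Sat_\ell$ is essentially surjective, we obtain an isomorphism
\[
\iota_\ell\colon\widetilde G_\Lambda=\Aut^\otimes(\HH^*)\cong\widehat G_\Lambda,
\]
under which $\omega(\IC_\mu)\otimes\Lambda$ is $V_\mu$. In particular, $\widetilde G$ is connected reductive.

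\emph{The group $\widetilde G$ is split.} Compose $\iota_\ell$ with an inner automorphism so that $h$ becomes a dominant cocharacter of $\widehat T$. Its largest weight on $V_\mu$ is then $\langle h,\mu\rangle$. On the other hand, the top degree of $\HH^*(\IC_{\mu,\ell})$ is $d_\mu=\langle2\rho,\mu\rangle$. Hence $h=2\rho$.

As $2\rho$ is regular, the centralizer $\widetilde T$ of $h$ in $\widetilde G$ is a maximal torus defined over $\Q$. The part of $\omega(\IC_\mu)$ of degree $i=d_\mu$ is a $\Q$-line, on which $\widetilde T$ acts through $\mu$. So all dominant characters of $\widetilde T$ are defined over $\Q$. They generate the character group, so $\widetilde T$ is split. The isomorphism theorem for split reductive groups now gives $\widetilde G\cong\widehat G$ over $\Q$, with $h=2\rho$ and $\omega(\IC_\mu)\cong V_\mu$.

\emph{The action of $\sigma$.} The realization of $\IC_\mu$ over $k$ is the intermediate extension of $\Lambda[d_\mu]$, as can be checked over $\bar k$. By the purity theorems of Gabber and Deligne \cite[5.3.2, 5.1.14]{BBD82}, the group $\HH^i(r\IC_\mu)$ is pure of weight $i+d_\mu$. The geometric Frobenius acts on $\omega^{i,n}$ by $q^{-n}$. Hence $\omega^{i,n}(\IC_\mu)=0$ unless $i+2n=-d_\mu$.

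It follows that $ht^2$ acts by scalars on every simple object, so it is central. Since $\sigma(x^2)=h(x)\cdot(ht^2)(x)$, conjugation by $\sigma(x^2)$ equals conjugation by $2\rho(x)$. Therefore $\sigma$ acts on $\widetilde G=\widehat G$ through $\rho$, that is, $\widetilde G_1\cong\widehat G_1$.

Finally, the highest weight line of $\omega(\IC_\mu(n))$ has bidegree $(d_\mu,n-d_\mu)$. So $\sigma(x)$ acts on it by $x^n$, and the highest weight is $(\mu,n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} iii) and iv)]
Tannaka duality \cite[Theorem~2.11]{DM82} and Theorem \ref{thm:group} give $\cS\simeq\Rep^{\mathrm{fd}}_\Q(\widehat G_1)$. Passing to ind-objects gives $\MTM(\Hk)\simeq\Rep_\Q(\widehat G_1)$. The categories with $\Qbar$-coefficients are the categories of $\Qbar$-module objects on either side, so they are equivalent as well. This proves iii).

Fix the isomorphism of Theorem \ref{thm:group}, and let $\ell\ne p$ be arbitrary. Over $\Qbar_\ell$, it differs from $\iota_\ell$ by an automorphism of $\widehat G$ which fixes the isomorphism class of every $V_\mu$. Such an automorphism acts trivially on the based root datum, so it is conjugation by an element of $\widehat G(\Qbar_\ell)$. This element provides the isomorphism of tensor functors asserted in iv). The geometric Frobenius acts on $\omega$ by $t(q)^{-1}=h(q)\sigma(q)^{-1}$, which is $(2\rho(q),q^{-1})$.
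\end{proof}

\begin{remark}
The Frobenius acts on the $n$-th summand of \eqref{eq:comparison} by $q^{-n}$. Taking invariants shows that the realization over $k$ identifies $\cS\otimes\Qbar_\ell$ with the tensor category of finite sums of Tate twisted intersection complexes on $\Gr$. This is the form of the compatibility used in \cite[\S5.4]{RS21b}.
\end{remark}

\begin{remark}
The argument depends on \eqref{eq:quillen} and on the semisimplicity of $\Sat_\ell$. It therefore does not give the results for integral coefficients in \cite{vdH24}, nor those over more general base schemes in \cite{RS21a}.
\end{remark}

\begin{thebibliography}{SVW18}

\bibitem[Ayo07]{Ayo07} J.~Ayoub, \emph{Les six op\'erations de Grothendieck et le formalisme des cycles \'evanescents dans le monde motivique I, II}, Ast\'erisque 314, 315 (2007).

\bibitem[Ayo14]{Ayo14} J.~Ayoub, \emph{La r\'ealisation \'etale et les op\'erations de Grothendieck}, Ann. Sci. \'Ec. Norm. Sup\'er. 47 (2014).

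\bibitem[BBD82]{BBD82} A.~Beilinson, J.~Bernstein, P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).

\bibitem[B\c{C}26]{BC26} S.~Bartling, R.~\c{C}ilo\u{g}lu, \emph{Parahoric motivic Hecke categories in equal and mixed characteristic}, arXiv:2609.05123.

\bibitem[BR18]{BR18} P.~Baumann, S.~Riche, \emph{Notes on the geometric Satake equivalence}, arXiv:1703.07288.

\bibitem[BS17]{BS17} B.~Bhatt, P.~Scholze, \emph{Projectivity of the Witt vector affine Grassmannian}, Invent. Math. 209 (2017), 329--423.

\bibitem[CD16]{CD16} D.-C.~Cisinski, F.~D\'eglise, \emph{\'Etale motives}, Compos. Math. 152 (2016).

\bibitem[CD19]{CD19} D.-C.~Cisinski, F.~D\'eglise, \emph{Triangulated categories of mixed motives}, Springer, 2019.

\bibitem[DM82]{DM82} P.~Deligne, J.~S.~Milne, \emph{Tannakian categories}, in: Hodge cycles, motives, and Shimura varieties, Lecture Notes in Math. 900, Springer, 1982.

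\bibitem[EK20]{EK20} E.~Elmanto, A.~A.~Khan, \emph{Perfection in motivic homotopy theory}, Proc. Lond. Math. Soc. 120 (2020).

\bibitem[Lur17]{Lur17} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem[Qui72]{Qui72} D.~Quillen, \emph{On the cohomology and $K$-theory of the general linear groups over a finite field}, Ann. of Math. 96 (1972).

\bibitem[RS20]{RS20} T.~Richarz, J.~Scholbach, \emph{The intersection motive of the moduli stack of shtukas}, Forum Math. Sigma 8 (2020), e8.

\bibitem[RS21a]{RS21a} T.~Richarz, J.~Scholbach, \emph{The motivic Satake equivalence}, Math. Ann. 380 (2021), 1595--1653.

\bibitem[RS21b]{RS21b} T.~Richarz, J.~Scholbach, \emph{Tate motives on Witt vector affine flag varieties}, Selecta Math. 27 (2021); arXiv:2003.02593.

\bibitem[Sch25]{Sch25} P.~Scholze, \emph{Geometrization of the local Langlands correspondence, motivically}, arXiv:2501.07944.

\bibitem[SVW18]{SVW18} W.~Soergel, R.~Virk, M.~Wendt, \emph{Equivariant motives and geometric representation theory}, arXiv:1809.05480.

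\bibitem[SW18]{SW18} W.~Soergel, M.~Wendt, \emph{Perverse motives and graded derived category $\mathcal O$}, J. Inst. Math. Jussieu 17 (2018); arXiv:1404.6333.

\bibitem[vdH24]{vdH24} T.~van den Hove, \emph{The integral motivic Satake equivalence for ramified groups}, arXiv:2404.15694.

\bibitem[Zhu17]{Zhu17} X.~Zhu, \emph{Affine Grassmannians and the geometric Satake in mixed characteristic}, Ann. of Math. 185 (2017), 403--492.

\bibitem[Zhu18]{Zhu18} X.~Zhu, \emph{Geometric Satake, categorical traces, and arithmetic of Shimura varieties}, arXiv:1810.07375.

\end{thebibliography}

\end{document}
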